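\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hm}{\mathcal{H}}
\newcommand{\pe}{\mathcal{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\apmd}{ap\,md}
\DeclareMathOperator{\MOD}{mod}

\begin{document}

\title[Sobolev homeomorphisms onto metric surfaces]{Homeomorphic Sobolev parametrizations and extensions in metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

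\begin{abstract}
We determine, for every $1\le p\le 2$, which closed metric surfaces are the image of a smooth surface under a homeomorphism of class $W^{1,p}$. For $p<2$ the condition does not depend on $p$, and every surface of finite Hausdorff $2$-measure satisfies it. For $p=2$ it is an absolute continuity condition on a measure built from squared lengths of Jordan curves. The same conditions give homeomorphic Sobolev extensions of boundary maps.
\end{abstract}

\maketitle

\section{Introduction}

By the Schoenflies theorem, a homeomorphism from the unit circle onto the boundary of a planar Jordan domain extends to a homeomorphism of the closed disc onto the closed domain. It is now well understood when the extension can be chosen in the Sobolev space $W^{1,p}$. For a rectifiable boundary and $p<2$ this is always possible \cite{KO}, and complete criteria were found in \cite{KOX} for $1<p<\infty$ and in \cite{KLZZ} for $p=1$. These results rely on the Riemann map. If the plane is replaced by a non-smooth surface, then it is not even clear that there is any Sobolev homeomorphism from the disc onto the given domain. In this article we decide when there is one.

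\subsection{Main results}
A metric surface is a metric space homeomorphic to a connected $2$-manifold without boundary. It is closed if it is compact. Uniformization theory provides homeomorphic parametrizations of class $W^{1,2}$ for Ahlfors regular and linearly locally connected surfaces \cite{BK,LW20} and, more generally, for reciprocal surfaces \cite{Raj}. If one only assumes that the Hausdorff measure $\hm^2$ is finite, then there is still a weakly quasiconformal parametrization \cite{MW,NR23,NR26}. This map is monotone and of class $W^{1,2}$, but it may collapse continua to points. It is injective if the curves through each point form a family of modulus zero \cite[Theorem 7.4]{NR23}, and to our knowledge this is the weakest condition so far known to give a Sobolev homeomorphism. See \cite{Nta} for a survey. Meier, Vikman and Wenger \cite{MVW} proved a monotone extension theorem in $W^{1,2}$ for surfaces of locally finite $\hm^2$-measure. They observed that its homeomorphic version is false, and asked for the minimal assumptions on the surface under which it becomes true \cite[Question 1.4]{MVW}.

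Our first theorem shows that below the exponent $2$ finite area suffices. It also identifies the exact condition for arbitrary metric surfaces.

\begin{thm}\label{thm:sub}
Let $X$ be a metric surface homeomorphic to a closed Riemannian surface $M$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some homeomorphism $M\to X$ belongs to $W^{1,1}(M,X)$.
\item[(ii)] Some homeomorphism $M\to X$ belongs to $W^{1,p}(M,X)$ for all $p<2$.
\item[(iii)] Every neighborhood of every point of $X$ contains uncountably many pairwise disjoint rectifiable Jordan curves surrounding the point.
\end{enumerate}
These conditions hold whenever $\hm^2(X)<\infty$.
\end{thm}

The range of exponents is optimal, and we obtain the sharp result also on the Orlicz scale; see Theorem \ref{thm:orlicz} and Example \ref{ex:points}.

To state the result for $p=2$ we call a rectifiable Jordan curve \emph{movable} if it belongs to a family in which every member can be approximated from both sides, uniformly and in length, by members disjoint from it. This only excludes exceptional curves such as isolated shortcuts: in any family of pairwise disjoint rectifiable Jordan curves, all but countably many are movable. A \emph{movable domain} is a Jordan domain with movable boundary. We define the \emph{perimeter measure} of $E\subset X$ by
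\[
\pe(E)=\lim_{\delta\to0}\ \inf\sum_i\ell(\partial U_i)^2,
\]
where the infimum is taken over all countable covers of $E$ by movable domains $U_i$ of diameter less than $\delta$. This is a Borel regular measure. In the Euclidean plane it equals $4\pi\hm^2$. We consider two conditions on $X$.
\begin{enumerate}
\item[(A)] The movable domains form a basis for the topology of $X$.
\item[(B)] The measure $\pe$ is locally finite, and there is a Borel set $R\subset X$ such that $\hm^2|_R$ is locally finite and $\pe$ is absolutely continuous with respect to $\hm^2|_R$.
\end{enumerate}
Condition (A) is equivalent to (iii) above, and (B) implies (A).

\begin{thm}\label{thm:crit}
Let $X$ be a metric surface homeomorphic to a closed Riemannian surface $M$. There is a homeomorphism in $W^{1,2}(M,X)$ if and only if $X$ satisfies \textup{(B)}. If $\hm^2(X)<\infty$, then this is the case if and only if $\pe(E)=0$ for every set $E$ with $\hm^2(E)=0$.
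\end{thm}

For surfaces of finite area it is enough to test the condition on a single null set, namely the set of points $x$ at which $\hm^2(B(x,r))/r^2$ is unbounded as $r\to0$. The condition allows points through which there pass curve families of positive modulus, so the homeomorphism cannot be weakly quasiconformal in general.

Both theorems are deduced from an extension theorem. A Jordan domain $\Omega$ with rectifiable boundary is \emph{approachable} if a constant speed parametrization of $\partial\Omega$ is the uniform limit of uniformly Lipschitz parametrizations of movable curves in $\Omega$. Every movable domain is approachable.

\begin{thm}\label{thm:ext}
Let $\Omega$ be an approachable Jordan domain in a metric surface $X$, and let $\gamma\colon S^1\to\partial\Omega$ be a homeomorphism.
\begin{enumerate}
\item[(i)] If $X$ satisfies \textup{(A)}, then $\gamma$ extends to a homeomorphism $\ol D\to\ol\Omega$ which belongs to $W^{1,p}(D,X)$ for all $p<2$.
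\item[(ii)] If $X$ satisfies \textup{(B)} and $\gamma\in W^{1,2}(S^1,X)$, then $\gamma$ extends to a homeomorphism $\ol D\to\ol\Omega$ in $W^{1,2}(D,X)$. More generally, this holds if
\begin{equation}\label{eq:douglas}
\int_{S^1}\int_{S^1}\frac{d_{\partial\Omega}(\gamma(x),\gamma(y))^2}{|x-y|^2}\,dx\,dy<\infty,
\end{equation}
where $d_{\partial\Omega}$ is the arclength distance on $\partial\Omega$.
\end{enumerate}
\end{thm}

For approachable domains this answers the question of \cite{MVW} with a necessary and sufficient condition.

\begin{cor}\label{cor:main}
For a metric surface $X$ of locally finite Hausdorff $2$-measure the following are equivalent.
\begin{enumerate}
\item[(i)] For every approachable Jordan domain $\Omega\subset X$, every homeomorphism in $W^{1,2}(S^1,\partial\Omega)$ extends to a homeomorphism $\ol D\to\ol\Omega$ in $W^{1,2}(D,X)$.
\item[(ii)] The measure $\pe$ is absolutely continuous with respect to $\hm^2$.
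\end{enumerate}
If there is $a>0$ with $\hm^2(B(x,r))\le ar^2$ for all balls, then \textup{(ii)} holds and every Jordan domain with rectifiable boundary is approachable.
\end{cor}

Approachability cannot simply be dropped. Example \ref{ex:walls} gives a surface satisfying (ii) and a Lipschitz boundary homeomorphism without a homeomorphic extension in $W^{1,2}$.

We construct the homeomorphisms by iteration. Each step defines the map outside a countable family of small discs, and leaves in these discs extension problems of the same kind whose total cost is as small as we wish. Near the boundary the map is defined on a Cantor set of circles of almost full measure, joined by short arcs. For $p<2$ the remaining interior is then compressed into a very small disc. For $p=2$ we instead remove from it a set of small measure that contains all points of infinite density, fill the holes with hemispheres, and apply the uniformization theorem of Ntalampekos and Romney \cite{NR26}.

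Several ingredients have predecessors. Boundary values are controlled by attaching a collar before uniformizing, as in \cite{MVW}. Short curves are found in level sets of distance functions, as in \cite{Raj}. Pieces of a surface are replaced by model pieces in \cite{NR23,NR26}, and superfluous intersections of curves are removed in \cite{CR}. Harmonic extensions are used to change the boundary parametrization in \cite{KO}. The iteration is similar in spirit to the construction in \cite{Hen}.

\subsection{Open questions}
Theorem \ref{thm:ext} does not characterize the individual boundary maps that can be extended. The planar criterion of \cite{KOX} suggests the following.

\begin{quest}
Assume \textup{(B)}. Are the boundary homeomorphisms with a homeomorphic extension in $W^{1,2}$ characterized by a Douglas condition in which distances are measured along arcs of movable curves in $\Omega$?
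\end{quest}

Our method gives no information above the critical exponent.

\begin{quest}
Which closed metric surfaces admit a homeomorphic parametrization in $W^{1,p}$ for a given $p>2$?
\end{quest}

Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:movable} we study movable curves and show that (A) and (B) are necessary. Collars are built in Section \ref{sec:collar}, and Theorem \ref{thm:ext} is proved in Section \ref{sec:ext}. The remaining results are deduced in Section \ref{sec:closed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}
Throughout, $(X,d)$ is a metric surface and $C$ denotes absolute constants. We write $D$ for the open unit disc and identify $S^1=\partial D$ with $\R/2\pi\mathbb Z$, equipped with its length metric. The length of a curve is denoted by $\ell$. A measure $\nu$ has \emph{finite density} at $x$ if $\limsup_{r\to0}\nu(B(x,r))/r^2<\infty$. A locally finite Borel measure has finite density $\hm^2$-almost everywhere. If $\hm^2$ is locally finite, then for $\nu=\hm^2$ the upper limit is at most $\pi$ almost everywhere. See \cite[2.10.19]{Fed} for both facts.

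A Jordan domain is an open set $\Omega\subset X$ such that $(\ol\Omega,\Omega)$ is homeomorphic to $(\ol D,D)$. All Jordan curves that we consider bound Jordan domains. The set $\ol\Omega$ has a neighborhood homeomorphic to the plane, and words such as inside and surround refer to such a neighborhood. Jordan curves of small diameter in a given compact set bound domains of small diameter. We use the Schoenflies theorem freely, as well as the following two facts about planar subsets of $X$.
\begin{enumerate}
\item[(T1)] A compact set of finite $\hm^1$-measure which separates two points contains a Jordan curve which separates them.
\item[(T2)] A family of pairwise disjoint triods is countable \cite{Moo}.
\end{enumerate}
For (T1), one component of the set separates the points, and a continuum of finite length is locally connected; see \cite[Chapters II and IV]{Wil} and \cite[Section 2]{MN}. Note that the union of two distinct intersecting Jordan curves contains a triod.

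\subsection{Metric space valued Sobolev maps}
We embed $X$ isometrically in $\ell^\infty$. A Lipschitz map from a subset of a metric space to $\ell^\infty$ extends with the same Lipschitz constant. Let $U$ be a relatively compact open subset of a Riemannian surface. A bounded continuous map $u=(u_k)\colon U\to\ell^\infty$ belongs to $W^{1,p}$ if every $u_k$ does and $|\nabla u|:=\sup_k|\nabla u_k|$ lies in $L^p(U)$. For maps into $X$ this is Reshetnyak's definition, which is the one used in \cite{MVW}, and $|\nabla u|$ is the minimal weak upper gradient; see \cite[Chapter 7]{HKST}. The \emph{energy} of $u$ is $\int|\nabla u|^2$. Precomposition with a $\kappa$-quasiconformal map multiplies the energy by at most $\kappa$. Quasiconformal maps are allowed to reverse orientation.

A \emph{gauge} is a convex nondecreasing function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(t)\ge t^{3/2}$ for $t\ge1$. We need two standard facts.
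\begin{enumerate}
\item[(S1)] If $u_n\to u$ uniformly and the integrals $\int\Phi(|\nabla u_n|)$ are bounded, then $u\in W^{1,3/2}$ and $\int\Phi(|\nabla u|)\le\liminf\int\Phi(|\nabla u_n|)$.
\item[(S2)] Let $u,u'$ be continuous on $\ol D$ and equal outside an open set $U\subset D$. If $u\in W^{1,p}(D)$ and $u'\in W^{1,p}(U)$, then $u'\in W^{1,p}(D)$ and $|\nabla u'|=|\nabla u|$ almost everywhere outside $U$.
\end{enumerate}
Indeed, in (S1) a weak limit of $|\nabla u_n|$ dominates $|\nabla u|$, and in (S2) the coordinates of $u'-u$ belong to $W^{1,p}_0(U)$.

\subsection{Metric differentiability}
Let $U\subset\R^2$ and let $u\in W^{1,2}(U,X)$ be continuous. At almost every $z$ the map $u$ has an approximate metric derivative $\apmd u_z$. This is a seminorm whose maximum on the unit circle is $|\nabla u|(z)$. On almost every line in a given direction $e$, the length of the image of a segment is the integral of $\apmd u(e)$. There is a set $G$ of full measure, a countable union of compact sets, such that for injective $u$ and Borel sets $B\subset G$ we have
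\begin{equation}\label{eq:area}
\hm^2(u(B))=\int_B\mathbf J(\apmd u_z)\,dz.
\end{equation}
Here $\mathbf J(\apmd u)\le|\nabla u|^2$, and $\mathbf J$ vanishes exactly on the degenerate seminorms. These facts are collected in \cite[Section 2]{MN}.

\subsection{Weakly quasiconformal and harmonic maps}

\begin{thm}[{\cite[Theorem 1.2]{NR26}}]\label{thm:NR}
Let $Y$ be a metric space homeomorphic to $\widehat\C$ with $\hm^2(Y)<\infty$. There is a continuous surjection $f\colon\widehat\C\to Y$ with connected fibers such that $\MOD\Gamma\le\frac4\pi\MOD f(\Gamma)$ for every curve family $\Gamma$.
\end{thm}

By \cite[Theorem 1.1]{Wms}, the map $f$ belongs to $W^{1,2}$ and
\begin{equation}\label{eq:wqc}
\int_{f^{-1}(E)}|\nabla f|^2\le\frac4\pi\hm^2(E)\qquad\text{for all Borel sets }E\subset Y.
\end{equation}
If $\hm^2$ has finite density at every point of $Y$, then $f$ is a homeomorphism. To see this, fix $y\in Y$ and a small $r>0$, and let $\chi_k=\min\{1,k^{-1}\log^+(r/d(y,\cdot))\}$. By \eqref{eq:wqc} the energy of $\chi_k\circ f$ is $O(1/k)$. Hence the continuum $f^{-1}(y)$ has capacity zero and is a point. In this case $f$ is $\frac4\pi$-quasiconformal over every open subset of $Y$ that is locally isometric to a smooth surface.

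The harmonic extension $H$ of a homeomorphism $\sigma$ of $S^1$ is a homeomorphism of $\ol D$ and a diffeomorphism of $D$, by the Rad\'o--Kneser--Choquet theorem \cite{Dur}. Its derivative belongs to weak $L^2$ \cite{IMS}. By Douglas' formula, $H\in W^{1,2}$ if and only if $\iint|\sigma(x)-\sigma(y)|^2|x-y|^{-2}\,dx\,dy<\infty$. This holds in particular if $\sigma\in W^{1,2}(S^1,S^1)$.

\section{Movable curves and the perimeter measure}\label{sec:movable}

Rectifiable Jordan curves $J_n$ converge \emph{in length} to $J$ if $\ell(J_n)\to\ell(J)$ and suitable constant speed parametrizations converge uniformly.

\begin{defn}
A rectifiable Jordan curve is \emph{movable} if it belongs to a family $\mathcal C$ of rectifiable Jordan curves such that every $J\in\mathcal C$ is the limit in length, from each of its two sides, of members of $\mathcal C$ disjoint from $J$.
\end{defn}

A union of such families is such a family. Thus a curve is movable if and only if it is a limit in length of movable curves from each side.

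Let $\Theta=\{0,1\}^{\mathbb N}$ with the lexicographic order, and let $\gamma$ be a constant speed parametrization of $J$. An \emph{$\varepsilon$-band} along $J$ is a family $(J^t)_{t\in\Theta}$ of pairwise disjoint Jordan curves on one side of $J$, disjoint from $J$ and moving away from it as $t$ increases, each of which has an $\frac{\ell(J)+\varepsilon}{2\pi}$-Lipschitz parametrization within distance $\varepsilon$ of $\gamma$.

\begin{lem}\label{lem:basic}
Let $J$ be a rectifiable Jordan curve.
\begin{enumerate}
\item[(i)] Suppose that the Jordan curves $J_n$ are eventually contained and essential in every annular neighborhood of $J$, and that $\limsup\ell(J_n)\le\ell(J)$. Then $J_n\to J$ in length.
\item[(ii)] In a family of pairwise disjoint rectifiable Jordan curves, all but countably many are movable.
\item[(iii)] If $J$ is movable, then it has $\varepsilon$-bands on both sides for every $\varepsilon>0$.
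\item[(iv)] If $J$ is movable and $E$ is a compact set with $\hm^1(E)<\infty$, then $J$ is the limit in length, from each side, of movable curves which meet $E$ in $\hm^1$-null sets.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every subsequential limit of constant speed parametrizations of the $J_n$ is a map $S^1\to J$ of degree $\pm1$ and of speed at most $\ell(J)/2\pi$. Such a map is a constant speed parametrization of $J$.

(ii) Assign to each member a constant speed parametrization and its length. This realizes the family as a subset of the separable metric space $C(S^1,X)\times\R$. Choose a countable basis of this subset such that the members of each basis set $\mathcal B$ are essential in a common annulus. They are then linearly ordered, and the area that they cut off in a chart embeds this order in $\R$. Hence all but countably many members of $\mathcal B$ have uncountably many members of $\mathcal B$ on each side. After discarding the exceptions for all $\mathcal B$, we are left with a family as in the definition.

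(iii) Choose movable curves $J^s$, with constant speed parametrizations $\gamma^s$, for all finite binary words $s$. The first one lies on the given side of $J$ and very close to it, and $J^{s0},J^{s1}$ lie on opposite sides of $J^s$, with $J^{s0}$ facing $J$. We keep the parametrizations of all descendants of $s$ in a closed ball around $\gamma^s$ in $C(S^1,X)$. These balls are taken so small that their elements miss $J$ and separate points of $S^1$ at distance at least $1/(|s|+1)$, and that the curves in the balls of $s0$ and $s1$ lie in disjoint annuli. If also all lengths stay below $\ell(J)+\varepsilon$ and the radii tend to zero, then the limits along $t\in\Theta$ form a band.

(iv) All but countably many curves of a band are movable and meet $E$ in a null set. Now apply (i).
\end{proof}

By (ii) and (iii), condition (A) is equivalent to Theorem \ref{thm:sub}(iii).

\begin{lem}\label{lem:concat}
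Let $J_1,\dots,J_m$ be movable curves with $\hm^1(J_i\cap J_k)=0$ for $i\ne k$. Then every Jordan curve $J$ which is a union of finitely many subarcs of these curves is movable.
\end{lem}

\begin{proof}
We first show that a point $x\in J_i\cap J_k$, $i\ne k$, is surrounded by arbitrarily short movable curves arbitrarily close to $x$. Take $\varepsilon$-bands on both sides of $J_i$, and let $A_i^t$ be the open annulus between the two curves with index $t$. Define $A_k^t$ in the same way, and let $W^t$ be the component of $A_i^t\cap A_k^t$ containing $x$. Since $J_i\cap J_k$ is totally disconnected, the sets $W^t$ shrink to $x$ as $\varepsilon\to0$. The boundary $\partial W^t$ lies in four curves of the bands, and there only in short parameter intervals. Hence $\hm^1(\partial W^t)\to0$ as well. We have $\ol{W^s}\subset W^t$ for $s<t$, so the boundaries are pairwise disjoint. By (T1) each contains a Jordan curve surrounding $x$, and one of these is movable by Lemma \ref{lem:basic}(ii).

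Now write $J$ as a concatenation of arcs $\alpha_j\subset J_{i(j)}$, where consecutive arcs belong to different curves. There is nothing to prove if $J$ is one of the $J_i$. Fix one side $\Omega$ of $J$, an annular neighborhood $N$ of $J$, and $\varepsilon>0$. Around each endpoint of an arc choose a band of curves of length less than $\varepsilon$. These bound small closed discs $B^t\subset N$ which increase with $t$.

Let $\alpha_j'$ be a closed arc in the interior of $\alpha_j$ such that the closure of $\alpha_j\setminus\alpha_j'$ lies in the interior of the smallest of these discs at the two ends. Choose a closed topological rectangle $R_j\subset N\cap\ol\Omega$ which meets $J\cup J_{i(j)}$ exactly in its base $\alpha_j'$, and whose lateral sides also lie in the interior of the smallest discs. Take a band $(J^t_j)$ along $J_{i(j)}$, on the side of $R_j$. We choose it so thin that the annuli between $J_{i(j)}$ and $J_j^t$ miss the top of $R_j$, and that $\hm^1(J_j^t\cap R_j)\le\ell(\alpha_j)+\varepsilon$. Let $S_j^t$ be the intersection of $R_j$ with the closed annulus between $J_{i(j)}$ and $J_j^t$.

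Let $F^t$ be the part of $\ol\Omega$ covered by the discs $B^t$ and the sets $S_j^t$. In the topology of $\ol\Omega$, this is a compact neighborhood of $J$, and $F^s$ lies in the interior of $F^t$ for $s<t$. The relative boundary of $F^t$ lies in the curves $\partial B^t$ and the sets $J_j^t\cap R_j$. Its length is thus at most $\ell(J)+2q\varepsilon$, where $q$ is the number of arcs. By (T1) it contains a Jordan curve in $\Omega$ which is essential in $N$. These curves are pairwise disjoint, so one is movable. By Lemma \ref{lem:basic}(i), $J$ is a limit of movable curves from each side.
\end{proof}

\subsection{Partitions}
Let $V$ be a movable domain, or let $V=X$ be closed. A \emph{partition} of $V$ is a finite family of pairwise disjoint movable domains in $V$ whose closures cover $\ol V$ and whose boundaries form a finite graph. In the next proof we use the uncrossing argument for cuts, familiar from combinatorial optimization.

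\begin{lem}\label{lem:partition}
Assume \textup{(A)} and let $\varepsilon>0$. Then $V$ has a partition into domains $W$ of diameter less than $\varepsilon$. Given a finite measure $\lambda$ without atoms on $\partial V$, we may also achieve that
\begin{equation}\label{eq:partition}
\sum_W\bigl(\hm^1(\partial W\cap V)+\lambda(\partial W\cap\partial V)\bigr)^2\le2\,\pe(\ol V)+\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta>0$ be small. Cover $\ol V$ by movable domains $U_1,\dots,U_m$ of diameter less than $\delta$ with $\sum\ell(\partial U_j)^2\le\pe(\ol V)+\delta$. Choose closed discs $A_j\subset U_j$ which still cover $\ol V$. Put $J_0=\partial V$ and $J_j=\partial U_j$. By Lemma \ref{lem:basic}(iv) we may perturb $J_1,\dots,J_m$ so that all these curves meet each other in $\hm^1$-null sets.

We construct a finite graph, starting from $J_0$ and adding arcs of $J_1,\dots,J_m$ in turn. Let $G$ be the graph obtained before step $j$. Cut $J_j$ into finitely many arcs, each of which either has its interior disjoint from $G$, or has very small diameter and both endpoints in $G$. Add the arcs of the first kind to $G$. If we replace each arc of the second kind by an arc in $G$ of small diameter with the same endpoints, then we obtain a closed curve uniformly close to $J_j$. Its image contains a Jordan curve $J_j'$ surrounding $A_j$. The length of $J_j'$ exceeds $\ell(J_j)$ by at most the length of the part of $G$ near $J_j$, and this is as small as we wish. So the final graph $G$ contains curves $J_j'$, bounding domains of diameter less than $2\delta$, with $\sum\ell(J_j')^2\le\pe(\ol V)+2\delta$. Every Jordan curve in $G$ is movable by Lemma \ref{lem:concat}.

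Call the components of $V\setminus G$ faces. For a set $\mathcal A$ of faces, let $\per(\mathcal A)$ be the total length of the edges in $V$ which have a face of $\mathcal A$ on exactly one side. Comparing the contributions of each edge gives
\begin{equation}\label{eq:uncross}
\per(\mathcal A\setminus\mathcal B)+\per(\mathcal B\setminus\mathcal A)\le\per(\mathcal A)+\per(\mathcal B).
\end{equation}
Consider families $(\mathcal A_j)$ which together contain all faces, such that the faces in $\mathcal A_j$ lie inside $J_j'$ and $\per(\mathcal A_j)\le\ell(J_j')$. One such family is obtained by taking all faces inside $J_j'$. Choose one for which $\sum\#\mathcal A_j$ is minimal. If $\mathcal A_i$ and $\mathcal A_j$, $i\neq j$, had common faces, then by \eqref{eq:uncross} we could remove these from one of the two without increasing its perimeter. Hence the $\mathcal A_j$ are pairwise disjoint.

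For each $j$, consider the components $W'$ of the interior of the union of the closed faces in $\mathcal A_j$. The numbers $\hm^1(\partial W'\cap V)$ add up to $\per(\mathcal A_j)$. Each $\partial W'$ contains a Jordan curve surrounding $W'$. Let $W\subset V$ be its inside, which has diameter less than $2\delta$. The sets $W'$, for all $j$, are connected, open and pairwise disjoint. So each lies entirely inside or entirely outside the curve belonging to any other, and any two of the domains $W$ are nested or disjoint. The maximal ones form a partition with
\[
\sum_W\hm^1(\partial W\cap V)^2\le\sum_j\per(\mathcal A_j)^2\le\pe(\ol V)+2\delta.
\]
Finally, $\sum_W\lambda(\partial W\cap\partial V)^2\le\lambda(\partial V)\max_W\lambda(\partial W\cap\partial V)$ tends to zero with $\delta$. This proves \eqref{eq:partition}.
\end{proof}

\subsection{Surfaces of locally finite area}

\begin{lem}\label{lem:area}
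Suppose that $\hm^2$ is locally finite on $X$.
\begin{enumerate}
\item[(i)] For small $r$, the closed ball $\ol B(x,r)$ is covered by movable domains whose boundaries miss this ball and have total length at most $2\hm^2(B(x,2r))/r$. Their diameters tend to zero with $r$, locally uniformly in $x$. In particular, $X$ satisfies \textup{(A)}.
\item[(ii)] Let $S$ be the set of points at which $\hm^2$ does not have finite density. Then \textup{(B)}, the absolute continuity of $\pe$ with respect to $\hm^2$, and the condition $\pe(S)=0$ are equivalent. They imply $\pe\le C\hm^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ball $B(x,2r)$ lies in a small Jordan domain. Let $\Sigma_t=\{y:d(x,y)=t\}$. By the coarea inequality \cite[2.10.25]{Fed}, we have $\hm^1(\Sigma_t)\le2\hm^2(B(x,2r))/r$ for uncountably many $t\in(r,2r)$. By (T2) and Lemma \ref{lem:basic}(ii) we can choose such a $t$ for which the Jordan curves in $\Sigma_t$ are pairwise disjoint and all movable. By (T1), every point of $\ol B(x,r)$ is surrounded by one of them.

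(ii) Since $\hm^2(S)=0$, each of the three conditions implies the next. Let $G_{a,k}$ be the closed set of points $x$ with $\hm^2(B(x,r))\le ar^2$ for all $r<1/k$. A relatively compact Borel set $E\subset G_{a,k}$ is covered by small balls $\ol B(x_i,r_i)$ with $x_i\in E$ and $\sum r_i^2\le C\hm^2(E)+\varepsilon$. By (i), each of these is covered by small movable domains of total boundary length at most $8ar_i$. Thus $\pe(E)\le Ca^2\hm^2(E)$. It follows that $\pe$ vanishes on $\hm^2$-null subsets of $X\setminus S$, and that $\pe\le C\hm^2$ on $\bigcup_kG_{4,k}$. The latter set has full $\hm^2$-measure. So $\pe(S)=0$ implies $\pe\le C\hm^2$, and hence (B).
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{prop:nec}
Let $h$ be a homeomorphism from $D$ onto an open subset of $X$.
\begin{enumerate}
\item[(i)] If $h\in W^{1,1}$, then $h(D)$ satisfies \textup{(A)}.
\item[(ii)] If $h\in W^{1,2}$, then $\pe(h(D))<\infty$, and there is a Borel set $R\subset h(D)$ with $\hm^2(R)<\infty$ such that $\pe(E)=0$ whenever $E\subset h(D)$ and $\hm^2(E\cap R)=0$.
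\end{enumerate}
\end{prop}

\begin{proof}
(i) Almost every small circle around a given point has rectifiable image, so Lemma \ref{lem:basic}(ii) applies.

(ii) Fix a unit vector $e$ and $\eta\in(0,1]$. We claim that for Borel sets $B\subset D$,
\begin{equation}\label{eq:thin}
\pe(h(B))\le C\int_B\bigl(\eta^{-1}\apmd h(e)^2+\eta|\nabla h|^2\bigr).
\end{equation}
By outer regularity we may assume that $B$ is open. A subdivided Whitney decomposition covers $B$ by closed rectangles $Q$, with a side of some length $s$ parallel to $e$ and the other side of length $\eta s$, such that the concentric rectangles $3Q$ lie in $B$, have bounded overlap, and have images of diameter less than a given $\delta$. Fubini's theorem gives
\[
\int_1^3\ell\bigl(h(\partial(tQ))\bigr)\,dt\le\frac{2}{\eta s}\int_{3Q}\apmd h(e)+\frac2s\int_{3Q}|\nabla h|.
\]
The curves $h(\partial(tQ))$ are pairwise disjoint. Hence one of those whose length is at most the right hand side is movable. By the Cauchy--Schwarz inequality, its squared length is bounded by the right hand side of \eqref{eq:thin} with $3Q$ in place of $B$. Summing over $Q$ proves the claim.

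Taking $\eta=1$ shows that $\pe(h(D))<\infty$. Let $R=h(G)$ with $G$ as in \eqref{eq:area}, so that $\hm^2(R)<\infty$. Let $E\subset h(D)$ be a Borel set with $\hm^2(E\cap R)=0$. Then $\apmd h$ is degenerate almost everywhere on $h^{-1}(E)$. So we can split $h^{-1}(E)$ into finitely many Borel sets, on each of which $\apmd h(e)\le\eta|\nabla h|$ almost everywhere for a fixed direction $e$. Now \eqref{eq:thin} gives $\pe(E)\le C\eta\int_D|\nabla h|^2$, and $\eta$ is arbitrary.
\end{proof}

\section{Collars}\label{sec:collar}

In this section $X$ satisfies (A). An \emph{$L$-loop} is an embedding $c\colon S^1\to X$ with movable image and with Lipschitz constant strictly less than $L$. A parametrization of the boundary of a Jordan domain $V$ is \emph{$L$-approachable} if it is a uniform limit of $L$-loops in $V$.

An $L$-loop is a uniform limit of $L$-loops from either side, and these can be chosen to meet a given compact set of finite length in null sets. Indeed, write $c=c_0\circ\sigma$ with $c_0$ of constant speed, and approximate $c_0$ by Lemma \ref{lem:basic}(iv). In particular, an $L$-loop is $L$-approachable.

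Let $c$ be $L$-approachable, fix one of its sides, and let $w=2\pi/N\le1/2$ with $N\in\mathbb N$. By (A) there are pairwise disjoint movable curves $J_1,\dots,J_N$ such that $J_k$ surrounds $c(kw)$ and meets $c$ only at parameters $\theta$ with $|\theta-kw|<w/10$. Each $J_k$ meets both sides of $c$. So it contains an arc $\rho_k$ of length less than $Lw$ which starts on $c$ and otherwise lies on the chosen side. We call these arcs \emph{rungs}.

We say that two disjoint $L$-Lipschitz embeddings $c,c'$ which bound an annulus are \emph{$w$-close} if their uniform distance is less than $Lw$ and the following holds. There are pairwise disjoint movable curves $J_k$ and arcs $\rho_k\subset J_k$ of length less than $Lw$ such that $\rho_k$ meets both $c$ and $c'$, but only at parameters $\theta$ with $|\theta-kw|<w/10$. Subarcs of the $\rho_k$ then cut the annulus into $N$ quadrilaterals of perimeter at most $CLw$. An arc that joins the two boundary curves of an annulus meets every essential curve in it. This gives the following two statements.
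\begin{enumerate}
\item[(C1)] Every $L$-loop on the chosen side of $c$ and sufficiently near $c$ is $w$-close to $c$.
\item[(C2)] If $c,c'$ are $w$-close, then any two $L$-loops in the annulus between them which are sufficiently near $c$ and $c'$, respectively, are $w$-close with the same arcs $\rho_k$.
\end{enumerate}

\begin{prop}\label{prop:collar}
Let $\gamma$ be an $L$-approachable parametrization of $\partial V$, let $\nu$ be a locally finite Borel measure on $X$, and let $\eta\colon(0,\infty)\to(0,1]$ be a function. Then there is an $L$-loop $c$ in $V$ with the following property. For every $T\ge1$ there are a homeomorphism $\varphi$ from $S^1\times[0,T]$ onto the closed annulus between $\gamma$ and $c$, with $\varphi(\cdot,0)=\gamma$ and $\varphi(\cdot,T)=c$, and gaps
\[
\Gamma_j=S^1\times(t_j-w_j/2,\,t_j+w_j/2),\qquad j\ge1,
\]
with pairwise disjoint closures in $S^1\times(0,T)$, such that:
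\begin{enumerate}
\item[(i)] We have $w_j\le t_j$, and both $w_j$ and $\nu(\varphi(\Gamma_j))$ are at most $2^{-j}\eta(t_j)$.
\item[(ii)] The gap $\Gamma_j$ is cut into $2\pi/w_j$ trapezoids. Each is $C$-biLipschitz equivalent to a disc of radius $w_j$, and $\varphi$ maps its boundary onto a movable curve.
\item[(iii)] The restriction of $\varphi$ to the complement $F$ of the open trapezoids is $CL$-Lipschitz.
\end{enumerate}
\end{prop}

\begin{proof}
We construct a binary tree of intervals, numbered by $j\ge1$ in a fixed way. The $j$-th interval $[a,b]$ comes with a point $t_j\in(a,b)$, a number $w_j$, and $w_j$-close embeddings $c_a,c_b$. We require that $w_j$ satisfies (i), that $w_j\le\min\{t_j-a,b-t_j\}$, and that the open annulus between $c_a$ and $c_b$ has $\nu$-measure at most $2^{-j}\eta(t_j)$.

The first interval is $[0,T]$, with $t_1=1/2$ and $c_0=\gamma$. We choose $w_1$, and then $c_T=c$ by (C1). These choices do not depend on $T$. For all other intervals $t_j$ will be the midpoint.

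Suppose that the $j$-th interval $[a,b]$ has been treated, and put $(a',b')=(t_j-w_j/2,t_j+w_j/2)$. Its children are $[a,a']$ and $[b',b]$. We first choose their numbers $w$, subject to the above requirements and to $w\le w_j/2$. If $[a,a']$ belongs to generation $n$, then we also require of its number that
\begin{equation}\label{eq:inj}
6Lw<\min\{d(c_a(\theta),c_a(\theta')):|\theta-\theta'|\ge1/n\},
\end{equation}
and similarly for $[b',b]$ and $c_b$. Then we choose $L$-loops $c_{a'}$ very near $c_a$ and $c_{b'}$ very near $c_b$, in the annulus between $c_a$ and $c_b$. By (C1) both children then satisfy our requirements, and by (C2) the loops $c_{a'}$ and $c_{b'}$ are $w_j$-close. We choose them so that they meet the curves $J_k$ belonging to $[a,b]$ in $\hm^1$-null sets.

Each $\rho_k$ contains an arc which crosses the annulus between $c_{a'}$ and $c_{b'}$, from a point $c_{a'}(\theta_k)$ to a point $c_{b'}(\theta_k')$. Let $\varphi$ map the segment from $(\theta_k,a')$ to $(\theta_k',b')$ onto this arc with constant speed, which is at most $L$. These segments cut $\Gamma_j$ into trapezoids. The corresponding quadrilaterals in $X$ have movable boundary by Lemma \ref{lem:concat}. This gives (i) and (ii).

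All loops chosen within the $j$-th interval are at distance at most $3Lw_j$ from each other. Hence every $t$ in the set $Z=[0,T]\setminus\bigcup_j(t_j-w_j/2,t_j+w_j/2)$ determines an $L$-Lipschitz limit curve $c_t$, and $c_t$ is injective by \eqref{eq:inj}. Put $\varphi(\theta,t)=c_t(\theta)$. Distinct $s,t\in Z$ are separated by the gap of the smallest interval containing both. It follows that $c_s$ and $c_t$ are disjoint, and that their distance is at most $3L|s-t|$. So $\varphi$ is injective on $F$, and it is $CL$-Lipschitz on $S^1\times Z$ and on the boundary of each trapezoid. To obtain (iii), split a shortest path between two points of $F$ where it meets the boundaries of the trapezoids in its first and last gap.

Extend $\varphi$ to each trapezoid as a homeomorphism onto the corresponding quadrilateral. The diameters of these tend to zero, so $\varphi$ is continuous and injective. Consider a point of the closed annulus between $\gamma$ and $c$ which is not in the image of a gap. It lies in the closed annuli of a nested sequence of intervals, which shrink to some $t\in Z$. These annuli consist of quadrilaterals whose diameters tend to zero, so the point lies on $c_t$. Thus $\varphi$ is surjective.
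\end{proof}

Rungs also give a criterion for approachability.

\begin{prop}\label{prop:ahlfors}
Suppose that $\hm^2$ is locally finite, that $\partial\Omega$ is rectifiable, and that $\hm^2(B(x,r))\le ar^2$ for all $x\in\partial\Omega$ and $r<r_0$. Then $\Omega$ is approachable.
\end{prop}

\begin{proof}
Let $\gamma$ parametrize $\partial\Omega$ with constant speed $L$. Fix $w=2\pi/N$ and choose rungs $\rho_k\subset J_k$ leading from $\gamma$ into $\Omega$; their construction did not use approachability. Let $A\subset\ol\Omega$ be a closed collar of $\partial\Omega$ so thin that initial parts of the rungs cut it into quadrilaterals $Q_k$, with $Q_k$ contained in a very small neighborhood of $\gamma([(k-1)w,(k+2)w])$.

Let $s=2\pi/m$ be much smaller than $w$. By Lemma \ref{lem:area}(i), each arc $\gamma([(i-1)s,(i+1)s])$ lies in a movable domain $U_i$ with $\ell(\partial U_i)\le8aLs$, whose diameter tends to zero with $s$. Take thin bands outside the curves $\partial U_i$, and let $F^t$ be the union of the closed discs bounded by the curves with index $t$. The sets $\partial F^t\cap\Omega$ are pairwise disjoint, and by (T1) each contains a Jordan curve which is essential in $A$. One of these curves, $J$, is movable and meets all $J_k$ in null sets.

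The curve $J$ contains an arc crossing $Q_k$ from $\rho_k$ to $\rho_{k+1}$. For small $s$ this arc meets at most $Cw/s$ of the discs, so its length is at most $CaLw$. Join consecutive arcs along the rungs. The result is a Jordan curve in $\Omega$, which is movable by Lemma \ref{lem:concat}. Parametrizing its $k$-th piece on $[kw,(k+1)w]$ with constant speed gives a $C(1+a)L$-Lipschitz map within distance $C(1+a)Lw$ of $\gamma$. Now let $w\to0$.
\end{proof}

\section{Homeomorphic Sobolev extension theorems}\label{sec:ext}

We now prove Theorem \ref{thm:ext}. Both parts use the same iteration.

A \emph{cell} is a triple $Q=(\psi,\gamma,L)$, where $\psi\colon\ol D\to\ol D$ is an embedding and $\gamma$ is an $L$-approachable parametrization of the boundary of a Jordan domain $V_Q$. We write $D_Q=\psi(D)$. A \emph{refinement} of $Q$ consists of the following data.
\begin{itemize}
\item A homeomorphism $h_Q\colon\ol{D_Q}\to\ol{V_Q}$ with $h_Q\circ\psi=\gamma$ on $S^1$.
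\item Countably many cells $Q_i=(\psi_i,\gamma_i,L_i)$, the \emph{children}. The sets $D_{Q_i}\subset D_Q$ are pairwise disjoint, $h_Q(D_{Q_i})=V_{Q_i}$, $h_Q\circ\psi_i=\gamma_i$ on $S^1$, and $\diam V_{Q_i}\to0$.
\item A continuous map $v_Q\colon\ol{D_Q}\to\ell^\infty$ which belongs to $W^{1,1}(D_Q)$ and equals $h_Q$ outside the sets $D_{Q_i}$.
\end{itemize}

\begin{lem}\label{lem:iterate}
Let $\Phi$ be a gauge and let $(\psi,\gamma,L)$ be a cell with $\psi(D)=D$. Choose a refinement of it, then a refinement of each child, and so on. Suppose that the diameters of $D_Q$ and $V_Q$ tend to zero uniformly with the generation of $Q$, and that
\[
I=\sum_Q\int_{D_Q}\Phi(|\nabla v_Q|)<\infty.
\]
Then $\gamma\circ\psi^{-1}$ extends to a Sobolev homeomorphism $h$ from $\ol D$ onto the closed target of the first cell, with $\int_D\Phi(|\nabla h|)\le I$.
\end{lem}

\begin{proof}
Truncate each coordinate of $v_Q$ to the range of that coordinate on $\ol{V_Q}$. This keeps all required properties, and now $v_Q$ takes values within distance $\diam V_Q$ of each point of $V_Q$.

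Let $h_0$ and $u_0$ be the maps $h_Q$ and $v_Q$ of the first cell. Obtain $h_n$ from $h_{n-1}$ by using $h_Q$ on each cell $Q$ of generation $n$, and obtain $u_n$ from $u_{n-1}$ by using $v_Q$. The old and new maps agree on $\partial D_Q$, and in each generation the diameters form a null sequence. So $h_n$ is a homeomorphism and $u_n$ is continuous.

If $Q$ has generation $n$ and $m\ge n$, then $h_m(D_Q)=V_Q$, and $h_m=h_n$ outside the cells of generation $n$. Hence $h_n$ and $h_n^{-1}$ both converge uniformly, and $h=\lim h_n$ is a homeomorphism with the required boundary values. Moreover, $u_n-h_n\to0$ uniformly. By (S2) we have $\int\Phi(|\nabla u_n|)\le I$, and (S1) completes the proof.
\end{proof}

From now on we identify $(\theta,t)\in S^1\times[0,\infty)$ with the point $z=e^{-t+i\theta}$ of $\ol D$. In Proposition \ref{prop:collar}, let $\tilde\varphi\colon S^1\times[0,T]\to\ell^\infty$ be a $C_1L$-Lipschitz extension of $\varphi|_F$, where $C_1$ is absolute. In the coordinate $z$ we have $|\nabla\tilde\varphi|\le C_1L/|z|$. Let $\tau$ parametrize a trapezoid in $\Gamma_j$ by $\ol D$ as in (ii). Then $\varphi\circ\tau|_{S^1}$ is a $CLw_j$-loop, so the trapezoids can serve as children.

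\subsection{Below the critical exponent}

\begin{thm}\label{thm:orlicz}
Assume \textup{(A)}, and let $\Phi$ be a gauge with
\begin{equation}\label{eq:orlicz}
\int_1^\infty\Phi(t)t^{-3}\,dt<\infty.
\end{equation}
If $\Omega$ is approachable, then every homeomorphism $S^1\to\partial\Omega$ extends to a Sobolev homeomorphism $h\colon\ol D\to\ol\Omega$ with $\int_D\Phi(|\nabla h|)<\infty$.
\end{thm}

The choice $\Phi(t)=4\sum_{k\ge2}2^{-k}t^{2-1/k}$ gives Theorem \ref{thm:ext}(i).

\begin{proof}
The function
\[
\Psi(s)=\int_D\Phi\Bigl(\frac{C_1s}{|z|}\Bigr)\,dz=2\pi C_1^2s^2\int_{C_1s}^\infty\Phi(t)t^{-3}\,dt
\]
is finite. Both $\Psi(s)$ and $\Phi(s)$ are $o(s^2)$ as $s\to\infty$. For a cell $Q=(\psi,\gamma,L)$ with $\psi$ locally biLipschitz in $D$, define its \emph{price} by
\[
p(Q)=\int_{D_Q}\Phi\Bigl(\frac{C_1L\,\|D\psi^{-1}(x)\|}{|\psi^{-1}(x)|}\Bigr)\,dx.
\]
If $\psi$ is $b$-biLipschitz from $\ol D$ with its metric scaled by $s$, then
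\begin{equation}\label{eq:price}
p(Q)\le b^2s^2\,\Psi(bL/s).
\end{equation}

We claim that for every $\delta>0$ such a cell has a refinement with
\begin{equation}\label{eq:step}
\int_{D_Q}\Phi(|\nabla v_Q|)\le p(Q)+\delta,\qquad\sum_ip(Q_i)\le\delta,
\end{equation}
in which all $\psi_i$ are biLipschitz and all $D_{Q_i}$ and $V_{Q_i}$ have diameter at most $\delta$.

We apply Proposition \ref{prop:collar} with $\nu=0$. Each trapezoid gives a child with parametrization $\psi\circ\tau$. For a trapezoid in $\Gamma_j$, the estimate \eqref{eq:price} holds with $s=w_j$, with $CLw_j$ in place of $L$, and with $b$ depending only on $\psi$ and $t_j$. The total price of the trapezoids in $\Gamma_j$ is therefore at most $k(t_j)w_j$, where the finite function $k$ depends only on $Q$ and $\Phi$. So we can choose $\eta$ such that, whatever the value of $T$, all trapezoids together have price at most $\delta/2$ and meet the bounds on the diameters. This determines the loop $c$.

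Let $V'$ be the inside of $c$. By Lemma \ref{lem:partition} it has a partition into domains $W_1,\dots,W_m$ of diameter less than $\delta$. Subdivide this partition into a triangulation and realize it with equilateral triangles. The resulting disc is biLipschitz equivalent to $\ol D$, and so is each of its $m$ parts. After a piecewise linear change of the angle we may assume that the vertices on $S^1$ are the preimages under $c$ of the corresponding vertices on $\partial V'$. Thus there is a homeomorphism $g\colon\ol D\to\ol{V'}$ extending $c$ such that each $g^{-1}(\ol{W_i})$ is the image of a biLipschitz map $\tau_i$ on $\ol D$, and such that $g$ is Lipschitz on the union of the curves $\tau_i(S^1)$. Let $\tilde g\colon\ol D\to\ell^\infty$ be a Lipschitz map which equals $g$ on this union.

Only now do we choose $T$. Define
\[
h_Q(\psi(z))=\begin{cases}\varphi(z),&|z|\ge e^{-T},\\ g(e^Tz),&|z|\le e^{-T},\end{cases}
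\]
and define $v_Q$ in the same way from $\tilde\varphi$ and $\tilde g$. The children are the trapezoids and the $m$ cells with parametrizations $\psi(e^{-T}\tau_i)$. For the latter, \eqref{eq:price} holds with $s=e^{-T}$ and with $b$ and $L$ independent of $T$. So their prices tend to zero as $T\to\infty$. The integral of $\Phi(|\nabla v_Q|)$ over the image of the annulus is at most $p(Q)$. Over the image of the central disc it is at most $be^{-2T}\Phi(be^T)$ for some $b$ independent of $T$, and this also tends to zero. For large $T$ the claim follows.

Write the given boundary map as $\gamma_0\circ\sigma$, where $\gamma_0$ has constant speed and is $L$-approachable. Let $H$ be the harmonic extension of $\sigma$. The cell $(H^{-1},\gamma_0,L)$ has finite price. Indeed, near $H^{-1}(0)$ this follows from the finiteness of $\Psi$. Elsewhere the argument of $\Phi$ lies in weak $L^2$, and \eqref{eq:orlicz} applies. Refine repeatedly, with numbers $\delta$ whose sum over generation $n$ is at most $2^{-n}$. By \eqref{eq:step} the hypotheses of Lemma \ref{lem:iterate} hold.
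\end{proof}

\subsection{The critical exponent}
Assume (B) and put $\nu=\pe+\hm^2|_R$. This locally finite measure is concentrated on $R$, vanishes on rectifiable curves, and has finite density $\nu$-almost everywhere. Since the energy is invariant under scaling, compression no longer helps. The next proposition replaces it.

\begin{prop}\label{prop:crit}
Let $\gamma$ be an $L$-approachable parametrization of $\partial V$. Let $T\ge2$ and $\delta>0$, and let $\omega\colon D\to[1,\infty)$ be continuous. Then the cell $(\mathrm{id},\gamma,L)$ has a refinement with the following properties.
\begin{enumerate}
\item[(i)] The map $v$ of the refinement has energy at most $C(TL^2+\nu(V))$ and is Lipschitz on $\{|z|\ge e^{-T}\}$.
\item[(ii)] Every $\psi_i$ is $C_2$-quasiconformal, where $C_2$ is absolute, and
\[
\sum_i\Bigl(\sup_{D_{Q_i}}\omega\Bigr)\bigl(L_i^2+\nu(V_{Q_i})\bigr)\le\delta.
\]
\item[(iii)] Every $V_{Q_i}$ has diameter at most $\delta$. Every $D_{Q_i}$ has diameter at most $\delta$ or lies in $\{|z|\le e^{1-T}\}$.
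\end{enumerate}
\end{prop}

\begin{proof}
Let $0<\varepsilon<\min\{1,L^2\}$ be small, to be fixed at the end.

\emph{Step 1: the collar.} Let $\omega^*(t)$ be the maximum of $\omega$ on the disc $|z|\le\max\{e^{-t/2},e^{1-T}\}$. Apply Proposition \ref{prop:collar} with $\eta=\varepsilon/\omega^*$ and with $T+1$ in place of $T$. Let $V'$ be the inside of the loop $c$.

\emph{Step 2: removing the points of infinite density.} Choose a compact set $K\subset R\cap V'$ with $\nu(V'\setminus K)<\varepsilon$ such that $\nu$ has finite density at each point of $K$. If $K$ is empty, then distances to $K$ are taken to be infinite. Partition $V'$, and keep the domains $P$ with $\diam P\le\dist(P,K)$. Partition the others into domains of diameter less than $1/2$, keep those that satisfy this inequality, and continue with the bounds $1/3,1/4,\dots$. The closures of the domains $P_1,P_2,\dots$ that are kept form a locally finite cover of $\ol{V'}\setminus K$.

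Let $\lambda$ be $\hm^1$ on $V'$, and let it be $L$ times the push-forward of arclength under $c$ on $\partial V'$. Then $\lambda\ge\hm^1$. By Lemma \ref{lem:partition}, each $P_i$ has a partition into domains $W$ of diameter less than $\varepsilon$ with
\begin{equation}\label{eq:caps}
\sum_{W\subset P_i}\lambda(\partial W)^2\le2\nu(P_i)+2^{-i}\min\{\varepsilon,\dist(P_i,K)^2\}.
\end{equation}
In particular, the sum of $\lambda(\partial W)^2$ over all $W$ is at most $3\varepsilon$. The curves $\partial W$ form a locally finite graph $G$ in $\ol{V'}\setminus K$.

\emph{Step 3: an auxiliary sphere.} Identify each $\ol W$ homeomorphically with a round hemisphere whose equator has length $\lambda(\partial W)$, in such a way that arclength on the equator corresponds to $\lambda$. Attach one more hemisphere $\Delta$ along $\partial V'$, with equator of length $2\pi L$. We identify $\Delta$ conformally with $\{|z|\ge e^{-T-1}\}\subset\widehat\C$, so that $e^{-T-1+i\theta}$ is glued to $c(\theta)$. This gives a topological sphere $Y=\ol{V'}\cup\Delta$.

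The open set $Y\setminus K$ is a locally finite union of hemispheres glued along arcs. Let $\varrho$ be its length metric. We put $\varrho=\infty$ between different components, and between a point of $K$ and any other point. Define $\pi_0\colon Y\to\ell^\infty$ to be the inclusion on $K\cup G$. This map is $1$-Lipschitz on each equator, and we extend it to each hemisphere as a $1$-Lipschitz map. Let $\pi_1$ be the distance to the equator on each hemisphere, and zero on $K$. Then $\Pi=(\pi_0,\pi_1)$ is $1$-Lipschitz with respect to $\varrho$, where $\ell^\infty\times\R$ carries the maximum norm. So is the function $r(y)=\dist(\Pi(y),K\times\{0\})$, which vanishes exactly on $K$. It follows that
\[
d_Y(x,y)=\max\bigl\{\|\Pi(x)-\Pi(y)\|,\ \min\{\varrho(x,y),\,r(x)+r(y)\}\bigr\}
\]
is a metric on $Y$. Locally on $Y\setminus K$ it equals $\varrho$. For $x\in K$ we have $d_Y(x,y)=\|\Pi(x)-\Pi(y)\|$, and in particular $d_Y=d$ on $K$. Near $K$ the numbers $\lambda(\partial W)$ and $\diam W$ tend to zero. Hence $d_Y$ is continuous, and it induces the topology of the compact space $Y$. Moreover,
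\begin{equation}\label{eq:areaY}
\hm^2(Y)\le\nu(K)+3\varepsilon+2\pi L^2\le C(\nu(V)+L^2).
\end{equation}

We check that $\hm^2$ has finite density at every point of $Y$. Outside $K$, a small ball is a union of finitely many spherical discs or half-discs, so this is clear. Let $x\in K$ and $2s<\dist(x,\partial V')$. Suppose that a hemisphere meets the $d_Y$-ball $B_Y(x,s)$ in a point $y$. Then $\pi_1(y)<s$, and so its equator contains a point at $d$-distance less than $2s$ from $x$. Therefore the hemisphere is not $\Delta$, and it belongs to a domain $P_i$ with $\diam P_i\le\dist(P_i,K)<2s$. Such a domain lies in $B(x,4s)$. By \eqref{eq:caps},
\[
\hm^2(B_Y(x,s))\le2\nu(B(x,4s))+4s^2,
\]
and the right hand side is $O(s^2)$ by the choice of $K$.

\emph{Step 4: uniformization.} By Theorem \ref{thm:NR} and the remarks after it, there is a homeomorphism $f\colon\widehat\C\to Y$ of energy at most $\frac4\pi\hm^2(Y)$ which is $\frac4\pi$-quasiconformal over every open hemisphere. In particular, $f^{-1}$ is a quasiconformal embedding of $\{|z|>e^{-T-1}\}$. By \cite[Theorem II.8.1]{LV}, its restriction to $\{|z|\ge e^{-T}\}$ extends to a quasiconformal homeomorphism of $\widehat\C$, with dilatation bounded by an absolute constant. We precompose $f$ with this homeomorphism. Then $f$ is the identity on $\{|z|\ge e^{-T}\}$, it is $C$-quasiconformal over every open hemisphere, and its energy is at most $C\hm^2(Y)$.

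We have $f(\ol D)=\ol{V'}\cup A$, where $A=\{e^{-T-1}\le|z|\le1\}\subset\Delta$. Define
\[
h=\begin{cases}f&\text{on }f^{-1}(\ol{V'}),\\ \varphi\circ f&\text{on }f^{-1}(A),\end{cases}
\qquad
v=\begin{cases}\pi_0\circ f&\text{on }f^{-1}(\ol{V'}),\\ \tilde\varphi\circ f&\text{on }f^{-1}(A).\end{cases}
\]
Then $h\colon\ol D\to\ol V$ is a homeomorphism extending $\gamma$. The map $\pi_0$ is $1$-Lipschitz for $d_Y$, and $\tilde\varphi$ has energy at most $CTL^2$. So (S2), applied to $\pi_0\circ f$ and $v$, gives (i) in view of \eqref{eq:areaY}.

There are two kinds of children. The first are the sets $f^{-1}(W)$. We parametrize them by composing $f^{-1}$ with the standard conformal map from $\ol D$ to the hemisphere, and we take $L_i=\lambda(\partial W)$. The second are the preimages under $f$ of the trapezoids, parametrized by $f^{-1}\circ\tau$, with $L_i=CLw_j$. All these parametrizations are $C_2$-quasiconformal, the diameters of the targets tend to zero, and $v=h$ outside the children.

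The children of the first kind lie in $\{|z|\le e^{-T}\}$. A trapezoid is either fixed by $f$, or it and its preimage lie in $\{|z|\le e^{1-T}\}$. Thus (iii) holds for small $\varepsilon$. The first kind contributes at most $4\varepsilon\max_{|z|\le e^{-T}}\omega$ to the sum in (ii). The trapezoids in $\Gamma_j$ contribute at most
\[
\omega^*(t_j)\bigl(CL^2w_j+\nu(\varphi(\Gamma_j))\bigr)\le C(1+L^2)2^{-j}\varepsilon.
\]
Hence (ii) also holds for small $\varepsilon$.
\end{proof}

\begin{thm}\label{thm:lip}
Assume \textup{(B)}. Every $L$-approachable parametrization $\gamma$ of $\partial V$ extends to a homeomorphism $\ol D\to\ol V$ of energy at most $C(L^2+\nu(V))$.
\end{thm}

\begin{proof}
Put $T_0=2$. For $n\ge1$ choose $T_n\ge2$ such that every $C_2^n$-quasiconformal embedding of $D$ into $D$ maps $\{|z|\le e^{1-T_n}\}$ onto a set of diameter at most $1/n$. This is possible by the Schwarz lemma for quasiconformal maps \cite[Section II.3]{LV}.

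We start from $(\mathrm{id},\gamma,L)$. A cell $Q=(\psi,\gamma_Q,L_Q)$ of generation $n$ is refined by applying Proposition \ref{prop:crit} to $\gamma_Q$, with $T=T_n$ and $\omega=1$, and transporting the result by $\psi$. By induction $\psi$ is $C_2^n$-quasiconformal. So the energy of $v_Q$ is at most $C$ times
\[
p(Q)=C_2^n\bigl(T_nL_Q^2+\nu(V_Q)\bigr).
\]
Choose the numbers $\delta$ in generation $n$ so small that the sum of $p$ over generation $n+1$ is at most $2^{-n}L^2$. For $n\ge1$ we also arrange, by (iii) and the uniform continuity of $\psi$, that all domains and targets in generation $n+1$ have diameter at most $1/n$. Now apply Lemma \ref{lem:iterate} with $\Phi(t)=t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}\textup{(ii)}]
Write $\gamma=\gamma_0\circ\sigma$, where $\gamma_0$ has constant speed and is $L$-approachable. If $\gamma\in W^{1,2}$, then $\sigma\in W^{1,2}$. In this case, and also under \eqref{eq:douglas}, the harmonic extension $H$ of $\sigma$ belongs to $W^{1,2}$. Let $\omega$ be the pointwise dilatation of $H^{-1}$, and apply Proposition \ref{prop:crit} to $\gamma_0$ with $T=2$ and $\delta=1$.

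On each child replace $h$ by $h_i\circ\psi_i^{-1}$, where $h_i$ is the extension of $\gamma_i$ from Theorem \ref{thm:lip}. This gives a homeomorphism $\hat h\colon\ol D\to\ol\Omega$, and $\hat h\circ H$ extends $\gamma$. The map $v\circ H$ belongs to $W^{1,2}$, because $v$ is Lipschitz near $S^1$ and $H$ is a diffeomorphism in $D$. It agrees with $\hat h\circ H$ outside the sets $H^{-1}(D_{Q_i})$. On these sets $\hat h\circ H$ has total energy at most $C$, by Proposition \ref{prop:crit}(ii). Hence $\hat h\circ H\in W^{1,2}$ by (S2).
\end{proof}

We close the section with examples concerning the hypotheses.

\begin{example}\label{ex:points}
Let $X$ be the plane with a closed unit disc collapsed to a point $p$, as in \cite[Example 3.4]{MVW}. Every Jordan curve surrounding $p$ has length at least $2\pi$, so $\pe(\{p\})>0$ and (B) fails. Let $h$ be a Sobolev homeomorphism onto a neighborhood of $p$. The mean of $|\nabla h|$ over almost every small circle of radius $r$ around $h^{-1}(p)$ is at least $1/r$. By Jensen's inequality, $\int\Phi(|\nabla h|)=\infty$ for every gauge that violates \eqref{eq:orlicz}. So Theorem \ref{thm:orlicz} is sharp. The same construction on the sphere shows that $p<2$ is needed in Theorem \ref{thm:sub}.

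In contrast, consider the metric $dr^2+r\,d\theta^2$ on $(0,\infty)\times S^1$, completed by a point $p$ at $r=0$. The radial curves from $p$ to $\{r=1\}$ have positive modulus, since $\int_0^1r^{-1/2}\,dr<\infty$. Thus the surface is not reciprocal. But $p$ is the only point of infinite density, and $\pe(\{p\})=0$. So (B) holds by Lemma \ref{lem:area}.
\end{example}

\begin{example}\label{ex:walls}
For $k\ge1$ let $a_k=2^{-k}$, $b_k=a_k\exp(-8^k)$ and $R_k=(a_k,a_k+b_k)\times(0,a_k)$. Let $X$ be $\R^2$ with the length metric given by $f^2dx^2+dy^2$, where $f=a_k/b_k$ on $R_k$ and $f=1$ elsewhere. Away from the origin this metric is locally biLipschitz equivalent to the Euclidean one, and $|z|\le d(0,z)\le2|z|$. Since $R_k$ has area $a_k^2$, the measure $\hm^2$ has finite density also at the origin. Hence (B) holds.

Let $\Omega=(-1,1)\times(0,1)$. The identity from the Euclidean boundary of $\Omega$ to $\partial\Omega\subset X$ is Lipschitz. Suppose that $h$ is a homeomorphic extension in $W^{1,2}$. For $b_k<s<a_k$, consider the image of the upper half-circle of radius $s$ around $(a_k,0)$. It either reaches the height $a_k$ or crosses $R_k$ from side to side, so its length is at least $a_k$. By the Cauchy--Schwarz inequality, the energy of $h$ is at least $\pi^{-1}a_k^2\log(a_k/b_k)=2^k/\pi$ for every $k$. This is a contradiction.
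\end{example}

\section{Parametrization of closed surfaces}\label{sec:closed}

\begin{proof}[Proof of Theorems \ref{thm:sub} and \ref{thm:crit}]
Cover $M$ by finitely many discs, each biLipschitz equivalent to $D$. Proposition \ref{prop:nec} shows that a homeomorphism in $W^{1,1}$ forces (A), and that a homeomorphism in $W^{1,2}$ forces (B). In the second case we take for $R$ the union of the finitely many sets that the proposition provides.

Conversely, assume (A). By Lemma \ref{lem:partition}, $X$ has a partition into movable domains $W_1,\dots,W_m$. Subdivide it into a triangulation, and let $M'$ be the corresponding surface built from equilateral triangles. Then $M'$ is biLipschitz equivalent to a smooth surface homeomorphic to $M$, and hence to $M$. The part $M_i'$ corresponding to $\ol{W_i}$ is biLipschitz equivalent to $\ol D$.

Map each edge of the curves $\partial M_i'$ with constant speed onto the corresponding arc in $X$. This defines Lipschitz homeomorphisms $\partial M_i'\to\partial W_i$ which agree on common edges. Extend them by Theorem \ref{thm:ext}(i), or by Theorem \ref{thm:ext}(ii) if (B) holds. We obtain a homeomorphism $M'\to X$. It is continuous and Sobolev on each of finitely many polygons, and so it is Sobolev on $M'$ with the same exponents. The statements about surfaces of finite area follow from Lemma \ref{lem:area}.
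\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If (ii) holds, then so does (B) by Lemma \ref{lem:area}, and (i) follows from Theorem \ref{thm:ext}. Suppose that (i) holds. By Lemma \ref{lem:area}, countably many movable domains cover $X$. Each is the image of $D$ under a homeomorphism in $W^{1,2}$, so Proposition \ref{prop:nec} gives (ii). If $\hm^2(B(x,r))\le ar^2$ for all balls, then the set $S$ in Lemma \ref{lem:area} is empty and (ii) holds. Every Jordan domain with rectifiable boundary is then approachable by Proposition \ref{prop:ahlfors}.
\end{proof}

\end{document}
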